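\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Nonlinear stability of spatially chaotic reaction-diffusion waves}
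\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that diffusive spectral stability implies nonlinear stability for
traveling waves of reaction-diffusion systems whose profile is any hyperbolic
orbit of the profile equation, periodic or not. Perturbations need only be
small, bounded and uniformly continuous, and some components may fail to
diffuse. The solution stays near the wave and approaches a phase modulation of
it at rate $t^{-1/2}$. It converges to the wave itself if the perturbation
vanishes at infinity. We verify the hypotheses for infinite pulse trains with
arbitrary sequences of admissible spacings near a stable saddle-focus pulse.
In particular, the FitzHugh--Nagumo equations have uncountably many nonlinearly
stable aperiodic traveling waves. The proof combines pointwise bounds on a
scalar Green function with a maximum principle for the phase.
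\end{abstract}

\section{Introduction}

This paper concerns the stability of traveling waves that oscillate on the
whole line but have no spatial period. The main examples are irregular trains
of infinitely many nerve impulses. In a frame moving with the wave, the profile
$\bar u$ is a stationary solution of
\begin{equation}\label{rd}
u_t=Du_{xx}+cu_x+f(u),\qquad u=(u_1,u_2)\in\RR^{n_1}\times\RR^{n_2},\quad x\in\RR .
\end{equation}
Here $n_1\ge1$, $n_2\ge0$, $f$ is smooth, and $D=\diag(D_1,0)$ with $D_1$
positive and diagonal.

We write $X^k=C^k_{\rm ub}(\RR)$ for the functions whose derivatives up to order
$k$ are bounded and uniformly continuous, and $\|\cdot\|_k$ for its norm. The
target space will be clear from the context. Put $X=X^0$,
$\|\cdot\|=\|\cdot\|_0$, $X^\infty=\bigcap_kX^k$ and $\jb t=1+|t|$. The space
$C_0\subset X$ consists of the functions that vanish at $\pm\infty$. We assume:

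\smallskip
(H1) $\bar u$ is a bounded stationary solution. If $n_2>0$, then $c\neq0$ and the
symmetric part of $\partial_{u_2}f_2(\bar u(x))$ is at most $-2\beta_0I$, for some
$\beta_0>0$ and all $x$.
\smallskip

\noindent If $n_2=0$ we set $\beta_0=1$. The profile equation gives
$\bar u\in X^\infty$. The linearization
\[
L=D\partial_x^2+c\partial_x+f'(\bar u)
\]
acts on $X$ with domain $Y=X^2\times X^1$. In the variable $W=(v_1,v_1',v_2)$, the
resolvent equation $(\lambda-L)v=g$ is the first-order system
\begin{equation}\label{first}
\cD_\lambda W:=W'-(\mathbb A(x)+\lambda\mathbb B)W=\mathbb Eg,\qquad
\mathbb Eg=(0,-D_1^{-1}g_1,-c^{-1}g_2),
\end{equation}
where $\mathbb A\in X^\infty$ and $\mathbb B$ is constant. The vector
$Q_0=(\bar u_1',\bar u_1'',\bar u_2')$ satisfies $\cD_0Q_0=0$. The other hypotheses
are hyperbolicity of the profile and diffusive spectral stability.

\smallskip
(H2) $\inf_x|Q_0(x)|>0$, and for each $G\in X$ there is exactly one pair
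$(Z,m)\in X^1\times X$, with $m$ scalar, such that $\cD_0Z+mQ_0=G$ and
$Q_0\cdot Z\equiv0$.

(D1) $\sigma(L)\cap\{\Re\lambda\ge0\}=\{0\}$.

(D2) For some $\theta>0$, all sufficiently small $\lambda\in\sigma(L)$ satisfy
$\Re\lambda\le-\theta|\lambda|^2$.

\begin{remark}\label{periodic}
Condition (H2) is Perron's criterion for an exponential dichotomy of the
variational equation normal to the orbit; see \cite{Co}. It holds for every orbit
in a compact hyperbolic set without equilibria of the profile equation. For
periodic $\bar u$, (H2), (D1) and (D2) follow from the usual Bloch stability
conditions \cite{S,JZ,AR}, provided the group velocity in the frame of
\eqref{rd} is nonzero.
\end{remark}

Our examples are built from a single pulse $h$ with the following properties.

\smallskip
(P1) $f(0)=0$, and $h\not\equiv0$ satisfies (H1) and tends to $0$ at $\pm\infty$.

(P2) The linearization $L_h$ about $h$ has $0$ as an algebraically simple
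eigenvalue. The rest of its spectrum lies in $\{\Re\lambda\le-2\eta_0\}$ for some
$\eta_0>0$.

(P3) The matrix $\mathbb A$ of the rest state $u=0$ has simple eigenvalues
$\nu_*=-\alpha+i\beta$ and $\bar\nu_*$, with $\alpha,\beta>0$. Its other eigenvalues
have real parts of modulus greater than $\alpha$.
\smallskip

\noindent Let $\psi$ be the adjoint eigenfunction of $L_h$, normalized by
$\langle\psi,h'\rangle:=\int\psi\cdot h'\,dx=1$. By standard asymptotic integration
there are $\alpha'>\alpha$ and a vector $e_*$ such that, with
$h_\infty(x)=\Re(e_*e^{\nu_*x})$,
\begin{equation}\label{tails}
\begin{aligned}
h&=h_\infty+O(e^{-\alpha'x}),&\psi&=O(e^{-\alpha'x})&&(x\to+\infty),\\
h&=O(e^{-\alpha'|x|}),&\psi&=O(e^{-\alpha|x|})&&(x\to-\infty).
\end{aligned}
\end{equation}
These relations may be differentiated, and $e_*e^{\nu_*x}$ solves the
linearization about $0$. The last assumption is a nondegeneracy condition.

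\smallskip
(P4) $M_*:=\langle\psi,(f'(h)-f'(0))e_*e^{\nu_*x}\rangle\ne0$.
\smallskip

\noindent The interaction of two pulses at distance $\Lambda$ is then measured by
\begin{equation}\label{Omega}
\Omega(\Lambda):=\langle\psi,(f'(h)-f'(0))h_\infty(\cdot+\Lambda)\rangle
=|M_*|e^{-\alpha\Lambda}\sin\beta(\Lambda-\Lambda^{(0)}).
\end{equation}
The \emph{admissible spacings} are the zeros $\Lambda^{(k)}=\Lambda^{(0)}+2\pi k/\beta$,
at which $\Omega'>0$.

\subsection{Main results}

The first theorem describes the linearized flow.

\begin{theorem}\label{linear}
Assume {\rm (H1), (H2), (D1), (D2)}. After replacing $x$ by $-x$ if necessary, there
are real $a,b,q_1\in X^\infty$, with $\inf a>0$ and $\inf b>0$, and real operators
$s(t)$ from $X$ to the scalar functions in $X^\infty$, with the following
properties. The map $t\mapsto s(t)$ is smooth and vanishes for $t\le1$. With
\[
\cP_0=1,\qquad\cP_1=\partial_x,\qquad\cP_2=\partial_x+a\partial_t,\qquad
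\cP_3=\partial_x+a\partial_t-b\partial_t^2,
\]
we have, for all $t\ge0$, $0\le i\le3$ and $j,k\ge0$,
\begin{align}
\|e^{tL}-\bar u's(t)-q_1\partial_ts(t)\|_{X\to X}&\le C\jb t^{-1},\label{lin1}\\
\|\partial_t^j\cP_is(t)\|_{X\to X^k}&\le C_{j,k}\jb t^{-(i+j)/2}.\label{lin2}
\end{align}
\end{theorem}

\begin{theorem}\label{nonlinear}
Assume {\rm (H1), (H2), (D1), (D2)}. There are $\varepsilon_0,C>0$ such that, if
$u_0\in X$ and $E_0:=\|u_0-\bar u\|\le\varepsilon_0$, then the mild solution $u$ of
\eqref{rd} with $u(0)=u_0$ is global, and there is a smooth phase $\gamma(x,t)$
satisfying
\begin{align}
\|u(t)-\bar u\|+\|\gamma(t)\|&\le CE_0,\label{nl1}\\
\|u(\cdot-\gamma(\cdot,t),t)-\bar u\|+\|\gamma_x(t)\|+\|\gamma_t(t)\|
&\le CE_0\jb t^{-1/2}\label{nl2}
\end{align}
for all $t\ge0$. If also $u_0-\bar u\in C_0$, then $\|u(t)-\bar u\|\to0$ as
$t\to\infty$.
\end{theorem}

\begin{theorem}\label{trains}
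Assume {\rm (P1)--(P4)}, and fix an integer $J\ge1$ and $\delta>0$. For all
sufficiently large $k$ and every sequence $(k_j)\in\{k,\dots,k+J\}^{\ZZ}$, there are
a stationary solution $\bar u$ of \eqref{rd} and points $x_j$ such that
\[
|x_j-x_{j-1}-\Lambda^{(k_j)}|\le\delta\quad(j\in\ZZ),\qquad
\Big\|\bar u-\sum_jh(\cdot-x_j)\Big\|\le\delta,
\]
and $\bar u$ satisfies {\rm (H1), (H2), (D1), (D2)}. Each of these waves is therefore
nonlinearly stable in the sense of Theorem~\ref{nonlinear}.
\end{theorem}

\begin{corollary}\label{FHN}
Fix $0<\varsigma<4$. If $\mu>0$ is sufficiently small and
$\mu^2\le\epsilon\le2\mu^2$, then the fast pulse of the FitzHugh--Nagumo equations
\begin{equation}\label{fhn}
\partial_tu_1=\partial_x^2u_1+u_1(u_1-\mu)(1-u_1)-u_2,\qquad
\partial_tu_2=\epsilon(u_1-\varsigma u_2)
\end{equation}
satisfies {\rm (P1)--(P4)} in its comoving frame. Thus \eqref{fhn} has uncountably
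many nonlinearly stable aperiodic traveling waves of the same speed, and they
realize every sequence of $J+1$ symbols.
\end{corollary}

\subsection{Discussion and open problems}

Chaotic orbits near a saddle-focus loop go back to Shilnikov \cite{Sh}. The
corresponding multiple impulses of nerve equations were studied by Evans,
Fenichel and Feroe \cite{EFF}. Elphick, Meron, Rinzel and Spiegel
\cite{EMS,EMRS} derived formal equations for the positions and arrival times of
the pulses, and predicted that an oscillatory tail allows many stable trains.
Sandstede \cite{Sa} proved that stable $N$-pulses exist for each fixed $N$, and
Sandstede and Scheel \cite{SS} located the critical spectrum of periodic trains
of large period. Zelik and Mielke \cite{ZM} reduced the motion of infinitely many
distant pulses in parabolic systems to a lattice equation. For an infinite train
in a translation-invariant system, however, that equation has no spectral gap.
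To our knowledge, nonlinear stability was not known for such a train with
irregular spacings. Theorem~\ref{trains} proves it and confirms the prediction
of \cite{EMS,EMRS} for the trains described there.

For periodic waves, stability under localized perturbations is due to Schneider
\cite{S}. Johnson and Zumbrun \cite{JZ} gave a proof by phase modulation, and
Jung \cite{J} obtained pointwise Green function bounds. Bounded perturbations
were treated by de Rijk \cite{R} for strictly parabolic systems, and by
Alexopoulos and de Rijk \cite{AR} for FitzHugh--Nagumo waves of nonzero group
velocity and data bounded in $X^3\times X^2$. Theorem~\ref{nonlinear} removes
periodicity from this theory when the group velocity is nonzero. It gives the
same rate $t^{-1/2}$, and it also removes the extra regularity required in
\cite{AR}. Its last assertion parallels a result of de Rijk and van Winden
\cite{RW} for planar fronts.

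We use the splitting of the Green function into $\bar u'$ times a scalar kernel
plus a faster decaying remainder, as in \cite{JZ,J}, and we define the phase as
in \cite{JZ}. Two other tools of the periodic theory are unavailable. First,
there is no Bloch transform. We replace the small Floquet exponent used in
\cite{AR} by a function $\nu(x,\lambda)$, and show that the location of
$\sigma(L)$ alone forces its first two Taylor coefficients to have the signs of a
drift and a diffusion. Second, the phase equation has aperiodic coefficients, so
the Cole--Hopf transform used in \cite{R,AR} does not remove its critical
quadratic term. We control that term by the maximum principle. To avoid a loss
of derivatives, we compare $u$ with a smooth solution of a nudged equation, a
device borrowed from data assimilation \cite{AOT}.

Our results do not cover waves of zero group velocity, such as stationary
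chaotic patterns of the Swift--Hohenberg equation. There the center space at
$\lambda=0$ is two-dimensional, and (H2) fails. Trains with unbounded spacings
also remain open.

\section{The resolvent kernel}\label{low}

In this section we reduce the resolvent $R(\lambda)=(\lambda-L)^{-1}$ near
$\lambda=0$ to a scalar one. We denote by $\Delta$ a small disc centered at $0$,
which is shrunk finitely many times. Analyticity with values in $X^\infty$ means
analyticity with values in every $X^k$.

\subsection{Reduction to a scalar equation}

\begin{lemma}\label{equiv}
Every $G\in X$ has the form $\cD_\lambda W_0+\mathbb Eg$ with $W_0\in X^1$ and
$g\in X$. Hence $\lambda\notin\sigma(L)$ if and only if $\cD_\lambda:X^1\to X$ is
invertible.
\end{lemma}

\begin{proof}
The first block of $\cD_\lambda W$ is $W_1'-W_2$. Take $W_0=(y,-y,0)$, where
$y\in X^1$ solves $y'+y=G_1$. Then the first block of $G-\cD_\lambda W_0$ vanishes.
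The second claim follows from \eqref{first}.
\end{proof}

\begin{lemma}\label{scalar}
There are analytic $Q,\nu_0:\Delta\to X^\infty$ with $Q(0)=Q_0$ and $\nu_0(0)=0$, and
analytic families of operators $\mathcal H(\lambda):X\to X^1$ and
$\cM(\lambda):X\to X$, all real for real $\lambda$, with the following properties.
For $\lambda\in\Delta$, the operator $\cD_\lambda$ is invertible exactly when the
scalar operator $\partial_x-\nu_0(\lambda):X^1\to X$ is, and then
\begin{equation}\label{Dinv}
\cD_\lambda^{-1}=Q(\lambda)(\partial_x-\nu_0(\lambda))^{-1}\cM(\lambda)+\mathcal H(\lambda).
\end{equation}
Moreover, $\cM(\lambda)$ preserves $C_0$, and for scalar $w\in X^1$,
\begin{equation}\label{comm0}
\|\cM(\lambda)(wG)-w\cM(\lambda)G\|\le C\|w'\|\,\|G\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X^1_\perp=\{Z\in X^1:Q_0\cdot Z\equiv0\}$. By (H2) and the analytic implicit
function theorem, the equation
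\[
\cD_\lambda Q+\nu_0Q=0,\qquad Q-Q_0\in X^1_\perp,\quad\nu_0\in X,
\]
has an analytic branch of solutions through $(Q_0,0)$. Take the scalar product
with $Q_0$ and use $Q_0\cdot Q'=(|Q_0|^2)'-Q_0'\cdot Q$. This shows that $\nu_0$ is as
regular as $Q$, and the equation then gives $Q,\nu_0\in X^\infty$.

The map $(Z,m)\mapsto\cD_\lambda Z+mQ(\lambda)$ is an isomorphism
$X^1_\perp\times X\to X$ at $\lambda=0$, and hence for small $\lambda$. Let
$(\mathcal H,\cM)$ be its inverse. Each $W\in X^1$ is uniquely $zQ+Z$ with $z\in X^1$
and $Z\in X^1_\perp$, and
\[
\cD_\lambda W=(z'-\nu_0z)Q+\cD_\lambda Z .
\]
This proves the invertibility claim and \eqref{Dinv}.

If $(Z,m)$ corresponds to $G$, then $(wZ,wm)$ corresponds to $wG+w'Z$. This gives
\eqref{comm0}. For compactly supported $G$, apply \eqref{comm0} with wide cutoffs
$w$ equal to $1$ on the support of $G$. We find $\cM G\in C_0$, and the general
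case follows by density.
\end{proof}

\subsection{Drift and diffusion}

Write $\nu_0(x,\lambda)=-a_0(x)\lambda+b_0(x)\lambda^2+O(\lambda^3)$.

\begin{lemma}\label{signs}
After replacing $x$ by $-x$ if necessary, the averages of $a_0$ and of $b_0$ over
all sufficiently long intervals are bounded below by a positive constant.
\end{lemma}

\begin{proof}
The set $\Delta_+=\{\lambda\in\Delta:\Re\lambda>-\theta|\lambda|^2\}$ is connected and,
by (D2), disjoint from $\sigma(L)$. Fix $\lambda\in\Delta_+$ and put $n=\Re\nu_0$.
Conjugating $\partial_x-\nu_0$ by $\exp(i\int\Im\nu_0)$, we see that $\partial_x-n$ is
invertible. Let $z$ be the bounded solution of $z'=nz+1$. Then $z'\ge\frac12$
wherever $|z|\le c_1:=(1+2\|n\|)^{-1}$, and
\[
n=(\log|z|)'-1/z\qquad\text{where }z\ne0 .
\]
If $z$ had a zero, we would have $z\ge c_1$ near $+\infty$ and $z\le-c_1$ near
$-\infty$. Then $\exp\int_0^xn$ would be bounded, contradicting injectivity. So $z$
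has a fixed sign and $|z|\ge c_1$. The averages of $n$ over long intervals
therefore have a fixed sign and are bounded away from $0$. This sign is locally
constant in $\lambda$, hence constant on $\Delta_+$. Reflection replaces $\nu_0(x)$
by $-\nu_0(-x)$ and preserves the hypotheses, so we may take the sign to be
negative.

Consider any intervals whose lengths tend to infinity. By Montel's theorem, along
a subsequence the averages of $\nu_0$ converge to an analytic function
\[
\bar\nu(\lambda)=-\bar a\lambda+\bar b\lambda^2+O(\lambda^3),\qquad
\Re\bar\nu<0\ \text{ on }\Delta_+ .
\]
If $\bar\nu$ vanished to order at least two at $0$, its real part would change sign
in the right half-plane. Hence $\bar a>0$. On the circle
$\Re\lambda=-\theta|\lambda|^2$ we have
$0\ge\Re\bar\nu=(\theta\bar a-\bar b)|\lambda|^2+O(|\lambda|^3)$, so
$\bar b\ge\theta\bar a>0$. Since the intervals were arbitrary, the lemma follows.
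\end{proof}

\begin{proposition}\label{formula}
There are analytic $q,\nu:\Delta\to X^\infty$ and analytic families
$M(\lambda):X\to X^\infty$ and $R_{\rm reg}(\lambda):X\to X$, all real for real $\lambda$,
such that for $\lambda\in\Delta\setminus\{0\}$ with $\Re\lambda\ge0$,
\begin{equation}\label{res}
R(\lambda)g(x)=q(x,\lambda)\int_{-\infty}^xe^{\int_y^x\nu(z,\lambda)\,dz}
(M(\lambda)g)(y)\,dy+R_{\rm reg}(\lambda)g(x).
\end{equation}
Here $q=\bar u'+\lambda q_1+O(\lambda^2)$ and $\nu=-a\lambda+b\lambda^2+O(\lambda^3)$. With
$d:=b/(a^2+b')$,
\begin{equation}\label{pos}
a,\quad b,\quad a^2+b',\quad a-da'\qquad\text{have positive lower bounds.}
\end{equation}
The operators $M(\lambda)$ preserve $C_0$, and for scalar $w\in X^1$,
\begin{equation}\label{comm}
\|M(0)(wg)-wM(0)g\|_1\le C\|w'\|\,\|g\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho\in C_c^\infty$ have integral one, and put $\rho_N=N^{-1}\rho(\cdot/N)$. There
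is a bounded, compactly supported $\mathsf k_N$ such that
$(\mathsf k_N*m)'=m-\rho_N*m$ for all $m\in X$. Put $a=\rho_N*a_0$ and $b=\rho_N*b_0$. By
Lemma~\ref{signs}, $a$ and $b$ have a positive lower bound independent of large
$N$. They are also bounded, and $a',b'=O(1/N)$. Fix $N$ so large that \eqref{pos}
holds, and set
\[
\Theta=-\lambda\,\mathsf k_N*a_0+\lambda^2\,\mathsf k_N*b_0,\qquad\nu=\nu_0-\Theta' .
\]
Then $\nu$ has the stated expansion, and
$(\partial_x-\nu_0)^{-1}=e^{\Theta}(\partial_x-\nu)^{-1}e^{-\Theta}$.

Since $\nu=O(\lambda)$, the operator $m\mapsto m-\nu\,\mathsf k_N*m$ is invertible on $X$
and on $C_0$ for small $\lambda$. Let $m_1$ be the preimage of
$m=e^{-\Theta}\cM(\lambda)\mathbb Eg$. Then
\[
m=\rho_N*m_1+(\partial_x-\nu)(\mathsf k_N*m_1).
\]
Define $M(\lambda)g=\rho_N*m_1$, and let $q$ consist of the first and third blocks of
$e^\Theta Q$. For small $\lambda$ with $\Re\lambda\ge0$,
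\begin{equation}\label{Renu}
\Re\nu\le-\theta_1(\Re\lambda+|\lambda|^2)\,a
\end{equation}
for some $\theta_1>0$. So for $\lambda\ne0$ the inverse of $\partial_x-\nu$ is the
integral operator in \eqref{res}, and \eqref{res} follows from \eqref{Dinv}.
Finally $M(0)g=\rho_N*\cM(0)\mathbb Eg$. Thus \eqref{comm} follows from
\eqref{comm0} and the bound $|w(x)-w(y)|\le\|w'\||x-y|$.
\end{proof}

\section{Bounds for large $|\lambda|$}\label{high}

Only (H1) is used in this section. The constants depend only on $D$, $c$,
$\beta_0$ and a bound for $\|f'(\bar u)\|$.

\begin{lemma}\label{damp}
There is a convolution operator $\Pi$ with real Schwartz kernel such that
$\tilde L=L-\Pi$ satisfies $\|e^{t\tilde L}\|_{X\to X}\le Ce^{-\beta_0t}$.
\end{lemma}

\begin{proof}
Choose an even $\phi_1\in C_c^\infty$, $\phi_1\ge0$, such that
$d_i\xi^2+2\phi_1(\xi)\ge2$ for all $\xi$ and all diagonal entries $d_i$ of $D_1$. For
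$t\ge1$, the $H^1$ norm of $\exp(-t(d_i\xi^2+2\phi_1))$ is at most $Cte^{-2t}$. So the
corresponding convolution operator has norm at most $C_1e^{-t}$ on $X$. The same
bound holds for $t\le1$, by bounded perturbation of the heat semigroup.

Let $\Pi$ act on the first block by the symbol
$2\varkappa\phi_1(\xi/\sqrt\varkappa)$, and by zero on the second block. By scaling,
the semigroup of $D_1\partial_x^2+c\partial_x-\Pi$ on the first block has norm at most
$C_1e^{-\varkappa t}$, with $C_1$ independent of $\varkappa$. By (H1) and
characteristics, the semigroup of $c\partial_x+\partial_{u_2}f_2(\bar u)$ has norm at
most $e^{-2\beta_0t}$. For $w=e^{t\tilde L}g$, put
$m_i=\sup_{t\le T}e^{\beta_0t}\|w_i(t)\|$. Duhamel's formula gives
\[
m_1\le C\|g\|+\frac{C}{\varkappa-\beta_0}(m_1+m_2),\qquad m_2\le\|g\|+Cm_1,
\]
with $C$ independent of $\varkappa$ and $T$. Take $\varkappa$ large.
\end{proof}

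\begin{corollary}\label{large}
Let $\tilde R=(\lambda-\tilde L)^{-1}$. There is $r_\infty$ such that $R(\lambda)$ exists
whenever $\Re\lambda\ge-\beta_0/2$ and $|\lambda|\ge r_\infty$. In this region
\[
R_2:=R-\tilde R-\tilde R\Pi\tilde R=O(|\lambda|^{-2}).
\]
\end{corollary}

\begin{proof}
The operator $\tilde R$ is bounded on $\Re\lambda\ge-\beta_0/2$, and $\tilde L\Pi$ is
bounded. Hence $\tilde R\Pi=\lambda^{-1}(\Pi+\tilde R\tilde L\Pi)=O(|\lambda|^{-1})$. For
large $|\lambda|$ we get $R=(I-\tilde R\Pi)^{-1}\tilde R$ and
$R\Pi=O(|\lambda|^{-1})$. The resolvent identity gives
$R_2=(\tilde R\Pi)(R\Pi)\tilde R$.
\end{proof}

\section{Pointwise bounds on the Green function}\label{green}

Fix an even cutoff $\phi\in C_c^\infty(\RR)$, equal to $1$ near $0$, and $\eta_1>0$.
We choose them so that $[0,\eta_1]+i\operatorname{supp}\phi$ is a compact subset of
$\Delta$. For $y\le x$, let $\tau=\int_y^xa$ be the travel time from $y$ to $x$.

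\begin{lemma}\label{point}
Let $A$ be analytic on $\Delta$, with $|A(\lambda)|\le|\lambda|^j$. For all $N\ge0$,
$y\le x$, $t\in\RR$ and $0\le\eta\le\eta_1$, and with $\lambda=\eta+i\omega$,
\begin{equation}\label{pointwise}
\Big|\int e^{i\omega t}\phi(\omega)e^{\int_y^x\nu(z,\lambda)\,dz}A(\lambda)\,d\omega\Big|
\le C_{j,N}\jb\tau^{-\frac{j+1}2}\Big(1+\frac{|t-\tau|}{\jb\tau^{1/2}}\Big)^{-N}.
\end{equation}
For $N$ large, the integral of the right side over $y\le x$ is
$O(\jb t^{-j/2})$ for $t\ge0$. For $t\le0$ it is smaller than any prescribed
power of $\jb t^{-1}$.
\end{lemma}

\begin{proof}
Put $\Phi(\omega)=\int_y^x\nu(z,\lambda)\,dz+i\omega\tau$. By \eqref{Renu} and the
expansion of $\nu$,
\[
\Re\Phi\le-\theta_1|\lambda|^2\tau,\qquad|\Phi'|\le C|\lambda|\tau,\qquad
|\Phi^{(k)}|\le C_k\tau\quad(k\ge2).
\]
Also $|\lambda|^le^{-\theta_1|\lambda|^2\tau/2}\le C_l\jb\tau^{-l/2}$. It follows that
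\[
|\partial_\omega^k(\phi e^\Phi A)|\le C\jb\tau^{(k-j)/2}e^{-\theta_1\omega^2\tau/2}.
\]
The integrand in \eqref{pointwise} is $e^{i\omega(t-\tau)}\phi e^\Phi A$. Integrating
by parts $N$ times, or not at all, gives \eqref{pointwise}.

For the last claim, $dy$ is comparable to $d\tau$. If $t\ge1$, the range
$t/2\le\tau\le2t$ contributes $O(t^{-j/2})$. Outside this range, and for all $\tau$
when $t\le1$, the bracket in \eqref{pointwise} is at least a constant times
$\jb{|t|+\tau}^{1/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{linear}.}]
\textbf{Step 1: the scalar part.} For analytic $w:\Delta\to X^\infty$ define
\begin{align*}
S_w(t)g(x)&=\frac1{2\pi}\int_{-\infty}^x\Big(\int e^{i\omega t}\phi(\omega)
e^{\int_y^x\nu(z,i\omega)dz}w(x,i\omega)(M(i\omega)g)(y)\,d\omega\Big)dy,\\
T_w(t)g&=\frac1{2\pi}\int e^{i\omega t}\phi(\omega)w(i\omega)M(i\omega)g\,d\omega .
\end{align*}
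For every $k$, $T_w$ is a Schwartz function of $t$ with values in the operators
$X\to X^k$. Lemma~\ref{point} justifies differentiation under the integral, which
gives
\[
\partial_tS_w=S_{\lambda w},\qquad\partial_xS_w=S_{w_x+\nu w}+T_w .
\]
Suppose $w=O(\lambda^j)$. The same lemma and induction on $k$ show that
$\|S_w(t)\|_{X\to X^k}\le C\jb t^{-j/2}$ for $t\ge0$, and that this norm decays
rapidly as $t\to-\infty$.

Put $S=S_1$. For $i=1,2,3$ we have $\cP_iS=S_{w_i}+T_1$, where
\[
w_1=\nu,\qquad w_2=\nu+a\lambda,\qquad w_3=\nu+a\lambda-b\lambda^2 .
\]
Since $w_i=O(\lambda^i)$, $S$ satisfies \eqref{lin2}. Moreover,
$S_{w_3}=\partial_tS_{w_3/\lambda}$, and $S_{w_3/\lambda}$ tends to zero as
$t\to\pm\infty$. So $\int_\RR\cP_3S\,dt=\int_\RR T_1\,dt=M(0)$.

Let $\chi$ be smooth, with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$, and define
\[
s(t)=\chi(t)S(t)+\chi'(t)\int_\RR(1-\chi)S\,dt' .
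\]
Then $s-S$ is a Schwartz function of $t$ with integral zero. Thus $s$ satisfies
\eqref{lin2}, and
\begin{equation}\label{mass}
\int_0^\infty\cP_3s(t)\,dt=M(0).
\end{equation}
The operators $s(t)$ are real because $\phi$ is even. They preserve $C_0$, by
Proposition~\ref{formula}, \eqref{pointwise} and dominated convergence.

\textbf{Step 2: the remainder.} For $t\ge0$ and $\lambda=\eta+i\omega$,
\[
e^{tL}=e^{t\tilde L}+\int_0^te^{(t-t')\tilde L}\Pi e^{t'\tilde L}\,dt'
+\frac1{2\pi}\int e^{\lambda t}R_2(\lambda)\,d\omega .
\]
For large $\eta$ this follows from Corollary~\ref{large} and uniqueness of the
Laplace transform. It then holds for all $\eta>0$, by (D1) and Cauchy's theorem.
The first two terms decay exponentially.

In the last term write $R_2=(1-\phi)R_2+\phi R_2$, and insert \eqref{res} in
$\phi R_2$. Apart from the integral term of \eqref{res}, all contributions are
smooth in $\omega$ up to $\eta=0$. Their derivatives are $O(\jb\omega^{-2})$ by
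Cauchy's estimates. So in the limit $\eta\downarrow0$ they decay faster than any
power of $t$. In the remaining term we use \eqref{Renu} and Fubini's theorem for
$\eta>0$, and then let $\eta\downarrow0$ by \eqref{pointwise} and dominated
convergence. The limit is
\[
S_q(t)=\bar u'S(t)+q_1\partial_tS(t)+S_{q-\bar u'-\lambda q_1}(t).
\]
The last term is $O(\jb t^{-1})$. Replacing $S$ by $s$ proves \eqref{lin1}.
\end{proof}

\section{Example (infinite trains of pulses)}\label{example}

We now prove Theorem~\ref{trains} and Corollary~\ref{FHN}. Decrease $\delta$ so that
$e^{\alpha\Lambda}\Omega'(\Lambda)$ has a positive lower bound on the intervals
$[\Lambda^{(k)}-\delta,\Lambda^{(k)}+\delta]$. We consider positions $x_j$ with $x_0=0$
and
\[
\Lambda_j:=x_j-x_{j-1}\in I_j:=[\Lambda^{(k_j)}-\delta,\Lambda^{(k_j)}+\delta].
\]
From now on $\Lambda=\Lambda^{(k)}-\delta$ and $\varrho=e^{-\alpha\Lambda}$, so that
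$\Lambda\le\Lambda_j\le\Lambda+C$. The symbols $O$ and $o$ refer to $k\to\infty$ and are
uniform in $j$ and in the positions. For operators they refer to the norm. Set
\[
h_j=h(\cdot-x_j),\qquad\psi_j=\psi(\cdot-x_j),\qquad h_*=\sum_jh_j,\qquad
\Psi r=(\langle\psi_j,r\rangle)_{j\in\ZZ}.
\]
Functions uniformly close to $h_*$ satisfy the inequality in (H1) with a common
constant $\beta_0$. Let $r_\infty$ be a corresponding common radius from
Corollary~\ref{large}, and put
$\mathcal K=\{\Re\lambda\ge-\eta_0,\ |\lambda|\le r_\infty\}$.

Choose a smooth partition of unity $\vartheta_j$, with $\vartheta_j=1$ on
$|x-x_j|\le\Lambda/4$ and support in $|x-x_j|\le4\Lambda/5$. Choose cutoffs
$\tilde\vartheta_j$ equal to $1$ on the latter set and supported in
$|x-x_j|\le9\Lambda/10$. We arrange that the first three derivatives of these
functions are $O(1/\Lambda)$.

\subsection{Existence}

\begin{lemma}\label{border}
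Let $\tilde u\in X$ satisfy $\|\tilde u-h_*\|=o(1)$, and let $L_{\tilde u}$ be the
linearization about $\tilde u$. For large $k$ and $\lambda\in\mathcal K$, the map
\[
(r,m)\mapsto\Big((L_{\tilde u}-\lambda)r+\sum_jm_jh_j',\ \Psi r\Big)
\]
is an isomorphism $Y\times\ell^\infty\to X\times\ell^\infty$ with uniformly bounded
inverse.
\end{lemma}

\begin{proof}
By (P2), the one-pulse map
$(r,m)\mapsto((L_h-\lambda)r+mh',\langle\psi,r\rangle)$ has a uniformly bounded inverse
on $\mathcal K$. On the support of $\tilde\vartheta_j$ we have
$f'(\tilde u)-f'(h_j)=o(1)$ and $\sum_{i\ne j}|h_i'|=o(1)$. Commutators of $L_{\tilde u}$
with the cutoffs are $o(1)$ as operators $Y\to X$. Outside
$|x-x_j|\le\Lambda/10$, both $h_j'$ and the $L^1$ mass of $\psi_j$ are $o(1)$.

Let $(g,p)$ be the image of $(r,m)$. The one-pulse bound for $(\vartheta_jr,m_j)$
gives
\[
\|r\|_Y+\|m\|\le C(\|g\|+\|p\|)+o(1)(\|r\|_Y+\|m\|),
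\]
which proves injectivity and the uniform bound. Conversely, given $(g,p)$, let
$(r_j,m_j)$ solve the $j$th one-pulse problem with data $(\vartheta_jg,p_j)$. The
equations show that the highest derivatives of the $r_j$ have a common modulus of
continuity, so $r=\sum\tilde\vartheta_jr_j\in Y$. The image of $(r,m)$ is $(g,p)$ up to
an error $o(1)(\|g\|+\|p\|)$. A Neumann series gives surjectivity.
\end{proof}

\begin{proposition}\label{exist}
For large $k$ there are $\Lambda_j\in I_j$ and a stationary solution $\bar u=h_*+r$
with $\|r\|_Y=O(\varrho)$.
\end{proposition}

\begin{proof}
Let $\mathcal F(u)=Du''+cu'+f(u)$. By \eqref{tails},
\[
|\mathcal F(h_*)|=\Big|f(h_*)-\sum_jf(h_j)\Big|\le C\sum_{i<j}|h_i||h_j|\le C\varrho .
\]
By Lemma~\ref{border} and the contraction principle, the system
\begin{equation}\label{LS}
\mathcal F(h_*+r)+\sum_jm_jh_j'=0,\qquad\Psi r=0
\end{equation}
has a unique solution in a small fixed ball of $Y\times\ell^\infty$, and this solution
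is $O(\varrho)$.

Pair \eqref{LS} with $\psi_j$. We have
$\langle\psi_j,L_{h_*}r\rangle=\langle\psi_j,(f'(h_*)-f'(h_j))r\rangle=o(\varrho)$, so
$m_j=-\langle\psi_j,\mathcal F(h_*)\rangle+o(\varrho)$. For $x$ in any bounded set,
\eqref{tails} gives
\[
\mathcal F(h_*)(x_j+x)=(f'(h(x))-f'(0))h_\infty(x+\Lambda_j)+o(\varrho).
\]
After division by $\varrho$ and multiplication by $\psi$, the left side and the main
term on the right are dominated by a fixed integrable function. Therefore
\begin{equation}\label{mj}
m_j=-\Omega(\Lambda_j)+o(\varrho).
\end{equation}

Each $m_j$ is continuous on $\prod_iI_i$ with the product topology. Indeed, suppose
the spacings converge coordinatewise. By \eqref{LS}, the corresponding $r$ are
bounded in $X^3\times X^2$. Every subsequence of $(r,m)$ thus has a further
subsequence converging locally to a solution of the limiting system in the same
ball, and that solution is unique.

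Send $\Lambda_j$ to the point of $I_j$ nearest to $\Lambda_j+m_j$. By Tychonoff's
theorem this map of $\prod_iI_i$ has a fixed point. By \eqref{mj}, $m_j<0$ if
$\Lambda_j$ is the right endpoint of $I_j$, and $m_j>0$ if it is the left endpoint.
So at the fixed point every $\Lambda_j$ is interior and every $m_j$ vanishes.
\end{proof}

This solution satisfies (H1). Also $\inf|Q_0|>0$. Otherwise Gronwall's inequality
for $\cD_0Q_0=0$ would make $\bar u$ nearly constant on arbitrarily long intervals,
whereas the spacings are bounded.

\subsection{Reduction to a lattice operator}

Let $H$ be smooth, with $H=0$ for $x\le-1$ and $H=1$ for $x\ge1$. Put
$y_j=(x_{j-1}+x_j)/2$ and $H_j=H(\cdot-y_j)$. For a sequence $p$, define
$(\nabla p)_j=p_j-p_{j-1}$ and
\[
P_p=\sum_jp_j(H_j-H_{j+1}),\qquad\cJ p=P_p\bar u',\qquad
\cB p=\sum_jp_j[L,H_j]\bar u' .
\]
Since $L\bar u'=0$, we have the exact identity
\begin{equation}\label{exact}
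L\cJ p=\cB\nabla p .
\end{equation}
The function $[L,H_j]\bar u'=2H_j'D\bar u''+H_j''D\bar u'+cH_j'\bar u'$ is supported in
$|x-y_j|\le1$. There $\bar u'=h_\infty'(\cdot-x_{j-1})+o(\varrho^{1/2})$, and the first
block of this relation may be differentiated once. In particular
$\cB=O(\varrho^{1/2})$ as a map $\ell^\infty\to X$.

\begin{lemma}\label{matrix}
The entries $B_{ji}=\langle\psi_j,[L,H_i]\bar u'\rangle$ of $\Psi\cB$ satisfy
\[
B_{jj}=-\Omega'(\Lambda_j)+o(\varrho),\qquad\sum_i|i-j|\,|B_{ji}|=o(\varrho).
\]
\end{lemma}

\begin{proof}
By \eqref{tails}, $\psi_j$ is $O(\varrho^{1/2})$ near $y_j$ and $o(\varrho^{1/2})$ near
$y_{j+1}$. Near any other $y_i$ it is $O(\varrho^{|i-j|-1/2})$ if $i>j$, and
$O(\varrho^{|i-j|+1/2})$ if $i<j$. This gives the second claim. It also shows that
$B_{jj}=\langle\psi_j,[L,H_j]w\rangle+o(\varrho)$, where $w=h_\infty'(\cdot-x_{j-1})$. The
function $w$ solves the linearization about $0$, and $H_jw\in Y$. Hence
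\[
0=\langle\psi_j,L_{h_j}(H_jw)\rangle
=\langle\psi_j,[L,H_j]w\rangle+\langle\psi_j,H_j(f'(h_j)-f'(0))w\rangle .
\]
By \eqref{Omega} and dominated convergence, the last term is
$\Omega'(\Lambda_j)+o(\varrho)$.
\end{proof}

Since $\|\cJ m-\sum m_jh_j'\|\le o(1)\|m\|$, Lemma~\ref{border} remains true with
$\cJ m$ in place of $\sum m_jh_j'$, and $\cS:=\Psi\cJ=I+o(1)$. For
$\lambda\in\mathcal K$, let $(r,m)=(\cR_\lambda g,\cT_\lambda g)$ solve
\[
(L-\lambda)r+\cJ m=g,\qquad\Psi r=0 .
\]
The operators $\cR_\lambda$ and $\cT_\lambda$ are analytic in $\lambda$ and uniformly
bounded. Applying $\Psi$ gives $\cS\cT_\lambda=\Psi-\Psi_1\cR_\lambda$, where
\[
(\Psi_1r)_j=\langle\psi_j,(f'(\bar u)-f'(h_j))r\rangle .
\]
We have $\Psi_1=O(\Lambda\varrho)$, because
$|f'(\bar u)-f'(h_j)|\le C(\varrho+\sum_{i\ne j}|h_i|)$. Thus
\begin{equation}\label{K}
K(\lambda):=-\cT_\lambda\cB=\cS^{-1}(-\Psi\cB+\Psi_1\cR_\lambda\cB)
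=\diag(\Omega'(\Lambda_j))+o(\varrho).
\end{equation}
In particular, $\cA(\lambda):=\varrho K(\lambda)^{-1}$ exists. It and its inverse are
uniformly bounded on $\mathcal K$. The real numbers
$\mathsf a_j:=(\cA(0)\mathbf1)_j$ lie between two positive constants.

Every $v\in Y$ is uniquely $\cJ p+r$ with $p\in\ell^\infty$, $r\in Y$ and $\Psi r=0$.
By \eqref{exact}, the equation $(L-\lambda)v=g$ is equivalent to
\begin{equation}\label{reduced}
r=\cR_\lambda(g-\cB\nabla p),\qquad(\lambda+K(\lambda)\nabla)p=-\cT_\lambda g .
\end{equation}
At $\lambda=0$ this equivalence needs only $\nabla p\in\ell^\infty$.

The error in \eqref{K} is too large to be treated as a perturbation for very
small $\lambda$. The next lemma supplies the extra cancellation.

\begin{lemma}\label{local}
For $p\in\ell^\infty$, $\|\cA(0)p-(\mathsf a_jp_j)_j\|\le o(1)\|\nabla p\|$.
\end{lemma}

\begin{proof}
The claim is trivial for constant $p$, so normalize $\|\nabla p\|=1$. Let
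$\tilde P=\sum p_j\vartheta_j$. Then $\tilde P',\tilde P''=O(1/\Lambda)$ and
$|\tilde P(x)-p_j|\le C|x-x_j|/\Lambda$. Let $\pi$ denote multiplication by $p$ on
sequences and by $\tilde P$ on functions. For an operator $T$ between such spaces,
write $T^\flat=\pi T-T\pi$. Then
\[
(T_1T_2)^\flat=T_1^\flat T_2+T_1T_2^\flat,\qquad(T^{-1})^\flat=-T^{-1}T^\flat T^{-1}.
\]
The definitions and \eqref{tails} give
\[
L^\flat,\ \Psi^\flat=O(1/\Lambda),\qquad\cJ^\flat=o(1),\qquad
\cB^\flat=O(\varrho^{1/2}),\qquad\Psi_1^\flat=O(\Lambda\varrho).
\]
Here $L$ is viewed as a map $Y\to X$. For $\cJ^\flat$ we use that $\tilde P=p_j$ on
$|x-x_j|\le\Lambda/4$, and that $\bar u'=o(1)$ off these intervals. It follows that
$\cS^\flat=o(1)$ and $\cR_0^\flat=o(1)$. Lemma~\ref{matrix} gives
$(\Psi\cB)^\flat=o(\varrho)$. By \eqref{K}, $K(0)^\flat=o(\varrho)$, and so
$\cA(0)^\flat=o(1)$. Apply this operator to the constant sequence $\mathbf1$.
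\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{trains}.}]
\textbf{Step 1: (D1) and (D2).} By Corollary~\ref{large} and \eqref{reduced}, it
suffices to prove that $\nabla+z\cA(\varrho z)$ is invertible on $\ell^\infty$ whenever
$\lambda=\varrho z\in\mathcal K\setminus\{0\}$ and $\Re\lambda\ge-|\lambda|^2$. For
$|z|\ge z_0$, with $z_0$ a large constant independent of $k$, this follows from a
Neumann series.

Let $0<|z|\le z_0$. Since $\Re z\ge-\varrho|z|^2$, for large $k$ we have
\[
|1+z\mathsf a_j|^2\ge1+(\mathsf a_j^2-2\varrho\mathsf a_j)|z|^2,\qquad\text{and so}\qquad
|1+z\mathsf a_j|\ge1+c_2|z|^2
\]
with a uniform $c_2>0$. Therefore
\[
\sup_j|(1+z\mathsf a_j)p_j-p_{j-1}|\ge c_2|z|^2\|p\| .
\]
Put $g=(\nabla+z\cA(\varrho z))p$, so that $\|\nabla p\|\le\|g\|+C|z|\|p\|$. Cauchy's
estimate gives $\cA(\varrho z)-\cA(0)=O(\varrho|z|)$. With Lemma~\ref{local} we obtain
\[
c_2|z|^2\|p\|\le\|g\|+C\varrho|z|^2\|p\|+o(1)|z|\|\nabla p\|
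\le C\|g\|+o(1)|z|^2\|p\| .
\]
Thus $\|p\|\le C|z|^{-2}\|g\|$. This bound holds on the whole radial segment from $z$
to the circle $|z|=z_0$. The method of continuity gives invertibility.

\textbf{Step 2: (H2).} Given $G\in X$, write $G=\cD_0W_0-\mathbb Eg$ as in
Lemma~\ref{equiv}. Choose $p$ with $\nabla p=-K(0)^{-1}\cT_0g$. Then \eqref{reduced}
gives a solution $v=\cJ p+r$ of $Lv=g$. So $\cD_0W=G$ has a solution
$W=P_pQ_0+W_1$ with $W_1\in X^1$. Write $W_1=z_1Q_0+Z$ with $Z\in X^1_\perp$. Then
$\cD_0Z+(P_p'+z_1')Q_0=G$, as required.

For uniqueness, suppose $\cD_0Z+mQ_0=0$ with $(Z,m)\in X^1_\perp\times X$. Put
$z(x)=\int_0^xm$. Then $W=zQ_0+Z$ corresponds to a solution $v$ of $Lv=0$. The
sequence $p^0_j=z(x_j)$ has bounded differences, and $z-P_{p^0}\in X^1$. Hence
$v-\cJ p^0\in Y$. So $v=\cJ p+r$ with $\nabla p\in\ell^\infty$, $r\in Y$ and
$\Psi r=0$. By \eqref{reduced}, $\nabla p=0$ and $r=0$. Thus $W$ is a constant
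multiple of $Q_0$, which forces $Z=0$ and $m=0$.
\end{proof}

\subsection{The FitzHugh--Nagumo equations}

\begin{proof}[\textbf{Proof of Corollary \ref{FHN}.}]
We use the following result of Carter and Sandstede \cite{CS} and of Carter,
de Rijk and Sandstede \cite{CRS}. Fix $0<\varsigma<4$ and a large constant $K_0$. For
sufficiently small $\epsilon>0$ and $0<\mu\le\frac14$ with $\epsilon<K_0\mu^2$, system
\eqref{fhn} has a traveling pulse $h(x-ct)$ with
$c=-\sqrt2(\frac12-\mu)+O(\epsilon)$. Its spectrum consists of the simple eigenvalue
$0$ and a subset of $\{\Re\lambda\le-c_3\epsilon\}$, with $c_3>0$. Since
$\partial_{u_2}f_2=-\epsilon\varsigma$, this gives (P1) and (P2).

The three spatial eigenvalues of the rest state solve
\[
(\nu^2+c\nu-\mu)(\epsilon\varsigma-c\nu)=\epsilon .
\]
As $\mu\to0$, one root tends to $1/\sqrt2$. The substitution $\nu=\mu y/|c|$ gives
$y^2+y+\epsilon/\mu^2=O(\mu)$ for the other two. Since $1\le\epsilon/\mu^2\le2$, they
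form a nonreal pair with real part $-\mu/(2|c|)+O(\mu^2)$. This proves (P3).

The stable subspace is spanned by this pair, so $e_*\ne0$. For the same reason, the
real solutions of $L_hv=0$ that are bounded on $[0,\infty)$ form a two-dimensional
space. Suppose $M_*=0$, and put $w_0=e_*e^{\nu_*x}$. By \eqref{tails},
$L_hw_0=(f'(h)-f'(0))w_0$ belongs to $X$, and its pairing with $\psi$ vanishes. By
(P2) it equals $L_hw_1$ for some $w_1\in Y$. Then $\Re(w_0-w_1)$, $\Im(w_0-w_1)$ and
$h'$ are solutions bounded on $[0,\infty)$. They are independent, because no
nontrivial combination of $\Re w_0$ and $\Im w_0$ is bounded at $-\infty$. This
contradiction proves (P4).
\end{proof}

\section{Behavior of perturbations of \eqref{rd}}\label{nonlin}

It remains to prove Theorem~\ref{nonlinear}. Its statement is invariant under
reflection, so we use the orientation of Theorem~\ref{linear}. The constant
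$\zeta_0\in(0,1)$ is taken sufficiently small, and no constant depends on the length
$T$ of the time interval.

\subsection{Integral representation}

With $\Pi$ from Lemma~\ref{damp}, let $U$ solve
\begin{equation}\label{nudge}
U_t=DU_{xx}+cU_x+f(U)+\Pi(u-U),\qquad U(0)=\bar u .
\end{equation}

\begin{lemma}\label{smooth}
If $\|u(t)-\bar u\|\le\zeta\le\zeta_0$ on $[0,T]$, then $U\in C^1([0,T];X^k)$ for all
$k$, and
\[
\|U(t)-\bar u\|_k\le C_k\zeta,\qquad\|u(t)-U(t)\|\le CE_0e^{-\beta_0t/2}.
\]
\end{lemma}

\begin{proof}
Since $\Pi$ is smoothing, \eqref{nudge} is locally solvable in every $X^k$. The
function $w=U-\bar u$ satisfies $w_t=\tilde Lw+O(|w|^2)+\Pi(u-\bar u)$ and $w(0)=0$.
Lemma~\ref{damp} and continuity give $\|w\|\le C\zeta$. For $k\ge1$, assuming the bound
of order $k-1$, we have
\[
(\partial_t-\tilde L)\partial_x^kw=(f'(U)-f'(\bar u))\partial_x^kw+O_k(\zeta).
\]
The coefficient on the right is $O(\zeta)$, independently of $k$, so this term can be
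absorbed. This proves the bound of order $k$, and existence up to time $T$.
Finally, $u-U$ is a mild solution of $(\partial_t-\tilde L)(u-U)=O(\zeta)(u-U)$.
Gronwall's inequality gives the last estimate.
\end{proof}

For a smooth phase $\gamma$ with $|\gamma_x|\le\frac12$, put
\[
V(x,t)=U(x-\gamma(x,t),t),\qquad v=V-\bar u,\qquad
F(x,t)=(\Pi(u-U))(x-\gamma(x,t),t).
\]
The chain rule gives
\[
V_t=\frac{DV_{xx}}{(1-\gamma_x)^2}+\frac{\gamma_{xx}DV_x}{(1-\gamma_x)^3}
+\frac{(c-\gamma_t)V_x}{1-\gamma_x}+f(V)+F .
\]
The part of the right side that is linear in $(v,\gamma)$ is
$Lv-(\partial_t-L)(\gamma\bar u')$. Hence
\begin{equation}\label{pert}
(\partial_t-L)(v+\gamma\bar u')=G:=F+\mathcal N(x,\mathbf y),\qquad
\mathbf y=(v,v_x,v_{xx},\gamma_t,\gamma_x,\gamma_{xx}).
\end{equation}
Here $\mathcal N$ is smooth and vanishes to second order at $\mathbf y=0$. Its
derivatives are bounded uniformly in $x$ for bounded $\mathbf y$ with
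$|\gamma_x|\le\frac12$.

As in \cite{JZ}, we choose
\begin{equation}\label{gamma}
\gamma(t)=\int_0^ts(t-t')G(t')\,dt' .
\end{equation}
Because $s=0$ on $[0,1]$, the values of $G$ up to time $T$ determine $\gamma$ up to
time $T+1$. So \eqref{gamma} defines a smooth $\gamma$ step by step, as long as $U$
exists and $|\gamma_x|\le\frac12$. Duhamel's formula and \eqref{lin1} give
\begin{equation}\label{z}
\|v(t)-q_1\gamma_t(t)\|\le C\int_0^t\jb{t-t'}^{-1}\|G(t')\|\,dt' .
\end{equation}
Define
\[
\zeta=\zeta(T)=\sup_{0\le t\le T}\big(\|u(t)-\bar u\|+\jb t\|G(t)\|\big),\qquad
\cE=E_0+\zeta^2 .
\]
The function $\zeta$ is continuous, and $E_0\le\zeta(0)\le CE_0$. In the next three
lemmas we assume $\zeta(T)\le\zeta_0$ and $0\le t\le T$.

\begin{lemma}\label{rough}
For every $k$,
\begin{equation}\label{r1}
\begin{aligned}
\|(\gamma_t,\gamma_x)\|_k&\le C_k\zeta\jb t^{-7/16},\\
\|(\gamma_{tt},\gamma_{xt},\cP_2\gamma)\|_k&\le C_k\zeta\jb t^{-15/16},\\
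\|\cP_3\gamma\|+\|\partial_t\cP_2\gamma\|&\le C\zeta\jb t^{-1}.
\end{aligned}
\end{equation}
Moreover, there is a function $n_0\in X$, depending only on the wave, such that
\begin{equation}\label{r2}
G=n_0\gamma_t^2+G_1,\qquad\|G_1(t)\|\le C\cE\jb t^{-9/8}.
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int_0^t\jb{t-t'}^{-p}\jb{t'}^{-1}dt'$ is $O(\jb t^{-p}\log(2+t))$ for
$0\le p\le1$, and is $O(\jb t^{-1})$ for $p=3/2$. Together with \eqref{lin2} and
\eqref{gamma}, this gives \eqref{r1} and $\|\gamma\|\le C\zeta\log(2+t)$.

Write $v=(U-\bar u)(x-\gamma)+\bar u(x-\gamma)-\bar u(x)$. Lemma~\ref{smooth} and the
chain rule give $\|v\|_k\le C_k\zeta\log(2+t)$. By \eqref{z}, the function
$z=v-q_1\gamma_t$ satisfies $\|z\|\le C\zeta\jb t^{-1}\log(2+t)$. Interpolation yields
\[
\|z\|_2\le C\|z\|^{31/32}\|z\|_{64}^{1/32}\le C\zeta\jb t^{-15/16}.
\]
Since $\gamma_x=-a\gamma_t+\cP_2\gamma$, we conclude that
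\[
\mathbf y=\gamma_t\mathbf y_0+O(\zeta\jb t^{-15/16}),\qquad
\mathbf y_0=(q_1,q_1',q_1'',1,-a,-a').
\]
Put $n_0=\frac12\partial_{\mathbf y}^2\mathcal N(x,0)[\mathbf y_0,\mathbf y_0]$. Taylor's
formula gives $\mathcal N=n_0\gamma_t^2+O(\zeta^2\jb t^{-21/16})$. Finally
$\|F\|\le CE_0e^{-\beta_0t/2}$ by Lemma~\ref{smooth}.
\end{proof}

\subsection{A maximum principle for the phase}

The term $n_0\gamma_t^2$ is not integrable in time, so \eqref{gamma} alone does not
bound $\gamma$. We show that it acts only as a small change of one coefficient in a
scalar parabolic equation.

\begin{lemma}\label{phase}
Let $\kappa=M(0)n_0$ and $\mathfrak a=a-da'-(\kappa-d\kappa')\gamma_t$. Then
\begin{equation}\label{parab}
\|\mathfrak a\gamma_t+\gamma_x-d\gamma_{xx}\|\le C\cE\jb t^{-9/8}.
\end{equation}
Consequently $\|\gamma(t)\|\le C\cE$.
\end{lemma}

\begin{proof}
Let $G_0=n_0\gamma_t^2$, extended by zero to negative times. By \eqref{r1},
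\[
\|G_0(t)\|\le C\zeta^2\jb t^{-7/8},\qquad\|\partial_tG_0(t)\|\le C\zeta^2\jb t^{-11/8}.
\]
We claim that any continuous family of operators with
$\|\mathsf K(t)\|_{X\to X^1}\le C\jb t^{-3/2}$ satisfies
\begin{equation}\label{freeze}
\Big\|\int_0^t\mathsf K(t')G(t-t')\,dt'-\Big(\int_0^\infty\mathsf K\Big)G_0(t)\Big\|_1
\le C\cE\jb t^{-9/8}.
\end{equation}
The contribution of $G_1$ obeys this bound by \eqref{r2}. What remains is
$\int_0^\infty\mathsf K(t')(G_0(t-t')-G_0(t))\,dt'$. The range $t'\ge t/2$ contributes
$O(\zeta^2\jb t^{-11/8})$. The range $t'\le t/2$ contributes at most
\[
C\zeta^2\int_0^\infty\jb{t'}^{-3/2}\min\big(t'\jb t^{-11/8},\jb t^{-7/8}\big)\,dt'
\le C\zeta^2\jb t^{-9/8}.
\]
This proves \eqref{freeze}.

Apply \eqref{freeze} to $\cP_3s$, $\partial_t\cP_2s$ and $\partial_t^2\cP_1s$. The first
has integral $M(0)$, by \eqref{mass}. The other two have integral zero, since they
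are time derivatives. By \eqref{comm} and \eqref{r1},
\[
\|M(0)G_0-\kappa\gamma_t^2\|_1\le C\|\gamma_t\|\|\gamma_{xt}\|\le C\zeta^2\jb t^{-11/8}.
\]
Write $\approx$ for equality up to $O(\cE\jb t^{-9/8})$ in $X$. We have shown that
\begin{equation}\label{three}
\gamma_x+a\gamma_t-b\gamma_{tt}\approx\kappa\gamma_t^2,\qquad
\gamma_{xt}\approx-a\gamma_{tt},\qquad\gamma_{xtt}\approx0,
\end{equation}
and that the first relation may be differentiated once in $x$. Differentiate it,
and use the other two relations and $\gamma_t\gamma_{xt}\approx0$. This gives
\[
\gamma_{xx}+a'\gamma_t-(a^2+b')\gamma_{tt}\approx\kappa'\gamma_t^2 .
\]
Multiply by $d=b/(a^2+b')$ and subtract the result from the first relation in
\eqref{three}. The terms with $\gamma_{tt}$ cancel, and we obtain \eqref{parab}.

By \eqref{pos} and \eqref{r1}, $\mathfrak a$ and $d$ lie between positive constants.
We regard them as given coefficients of a linear equation. The function $\gamma$ is
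smooth and bounded on $\RR\times[0,T]$, and $\gamma(0)=0$. The parabolic maximum
principle gives $\|\gamma(t)\|\le C\cE\int_0^t\jb{t'}^{-9/8}dt'\le C\cE$.
\end{proof}

\begin{lemma}\label{grad}
$\|\gamma_t(t)\|\le C\zeta\jb t^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{r1}, we need only consider a point $(x_0,t_0)$ with $t_0\ge2$. Put
$r=c_4\sqrt{t_0}$, with $c_4>0$ small and fixed. Define $x_1<x_0$ by
$\int_{x_1}^{x_0}a=r$, and let $t_1=t_0-r$. In the coordinates
\[
\sigma=\int_{x_1}^xb,\qquad\xi=t-t_1-\int_{x_1}^xa,
\]
we have $\partial_t=\partial_\xi$ and $\cP_3=b(\partial_\sigma-\partial_\xi^2)$. On the
cylinder $-r^2\le\sigma\le0$, $|\xi|\le r$, the time $t$ lies in
\[
[t_0-2r-Cr^2,\,t_0]\subset[t_0/2,\,t_0].
\]
The interior gradient estimate for the heat equation on this cylinder reads
\[
|\gamma_t(x_1,t_1)|\le C\big(r^{-1}\sup|\gamma|+r\sup|\cP_3\gamma|\big).
\]
By Lemma~\ref{phase}, \eqref{r1} and $\cE\le2\zeta$, the right side is at most
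$C\zeta t_0^{-1/2}$.

The curve $\xi=0$ joins $(x_1,t_1)$ to $(x_0,t_0)$, and $x_0-x_1\le Cr$. Along it, the
derivative of $\gamma_t$ with respect to $x$ is $\partial_t\cP_2\gamma=O(\zeta/t_0)$.
Integrating along the curve proves the lemma.
\end{proof}

\subsection{Behavior for bounded perturbations}

\begin{proof}[\textbf{Proof of Theorem \ref{nonlinear}.}]
\textbf{Step 1: stability and decay.} Suppose $\zeta(T)\le\zeta_0$. By \eqref{r2} and
Lemma~\ref{grad}, $\|G(t)\|\le C\cE\jb t^{-1}$. Then \eqref{gamma}, \eqref{lin2} and
\eqref{z} give $\|v\|\le C\cE$. The map $x\mapsto x-\gamma(x,t)$ is onto, so
\[
\|u-\bar u\|\le\|u-U\|+\|v\|+C\|\gamma\|\le C\cE .
\]
We have proved that
\[
\zeta(T)\le C(E_0+\zeta(T)^2)\qquad\text{whenever }\zeta(T)\le\zeta_0 .
\]
For small $E_0$, continuity gives $\zeta(T)\le2CE_0<\zeta_0$ as long as the scheme is
defined. Then $u$ and $U$ stay bounded, and $|\gamma_x|<\frac14$ by \eqref{r1}. So the
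scheme extends to all $t\ge0$.

Estimate \eqref{nl1} follows from this bound and Lemma~\ref{phase}. Estimate
\eqref{nl2} follows from Lemmas~\ref{smooth} and~\ref{grad}, from \eqref{z}, and from
$\gamma_x=-a\gamma_t+\cP_2\gamma$.

\textbf{Step 2: perturbations vanishing at infinity.} Let $u_0-\bar u\in C_0$. The
equations for $u-\bar u$ and $U-\bar u$ can be solved in $C_0$, so both functions lie
in $C_0$ at all times. The operators $s(t)$ preserve $C_0$, and derivatives of
functions in $C_0\cap X^\infty$ lie in $C_0$. Induction over unit time intervals thus
gives $G(t),\gamma(t)\in C_0$ for all $t$.

Put $\xi=\int_0^xa-t$ and $\Gamma(\xi,t)=\gamma(x,t)$. Then \eqref{parab} becomes
\[
|\Gamma_t-d_1\Gamma_{\xi\xi}+d_2\Gamma_\xi|\le CE_0\jb t^{-9/8},\qquad
d_1=\frac{da^2}{\mathfrak a},\quad d_2=\frac{a-da'-\mathfrak a}{\mathfrak a}.
\]
Here $0<d_-\le d_1\le d_+$ for fixed constants $d_\pm$, and
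$|d_2|\le CE_0t^{-1/2}$ by \eqref{nl2}. Let
\[
w=t^{-\vartheta}e^{-\xi^2/(8d_+t)},\qquad\vartheta=\frac{d_-}{8d_+}.
\]
With $y=|\xi|/\sqrt t$, we compute, for small $E_0$,
\[
\frac tw\,(w_t-d_1w_{\xi\xi}+d_2w_\xi)
\ge-\vartheta+\frac1{8d_+}\Big(2d_-+\frac{y^2}2-CE_0y\Big)\ge0 .
\]
Given $\varepsilon>0$, choose $T\ge1$ with
$CE_0\int_T^\infty\jb t^{-9/8}dt\le\varepsilon$. Since $\Gamma(\cdot,T)\in C_0$, there is
$A>0$ such that $|\Gamma(\cdot,T)|\le\varepsilon+Aw(\cdot,T)$. The comparison principle
gives $\|\gamma(t)\|\le2\varepsilon+At^{-\vartheta}$ for $t\ge T$. Hence
$\|\gamma(t)\|\to0$, and \eqref{nl2} yields $\|u(t)-\bar u\|\to0$.
\end{proof}

\end{document}
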